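# Throughput and collisions in the disordered exclusion process with chain decay: a uniform low-density law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Totally Asymmetric Simple Exclusion Process (TASEP) with extended particles and arbitrary quenched rates, on a chain of finite lifetime. Ibrahim *et al.* derived a first-order formula for its density and throughput at small entry rate and tested it by simulation. We prove that the true flux equals the first-order flux times a universal function of two variables. The relative error is uniform in the chain length, the disorder and the decay rate, and it is optimal up to a logarithm. The universal function is elementary when many particles enter per lifetime. We also obtain the exact long-chain limit at every entry rate, error bounds for the density profile, and the leading number of collisions. Mean-field theory gives the last quantity incorrectly on a disordered chain.

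## I. Introduction

The TASEP describes particles that hop in one direction along a lattice and cannot overlap. It was introduced as a model of ribosomes moving on messenger RNA (mRNA) [1], and its steady state is known when all hopping rates are equal [2]. Translation adds three complications. The rates depend on the codon, each ribosome covers several codons, and the mRNA is degraded [3].

Ibrahim *et al.* [4] included all three and found a product formula for the density at first order in the entry rate. A ballistic model without exclusion was analysed in [5]. For stable chains, the power series method gives exact higher coefficients [6,7], but no remainder estimate that is uniform in the length. The transient of a new mRNA was approximated in [8], and decay of a homogeneous chain was treated hydrodynamically in [9]. These works do not determine how a long, disordered, decaying chain behaves at a small but fixed entry rate.

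Here we determine this behaviour, with proofs. We use the waiting-time representation of the TASEP as last passage percolation [10]. Its approximation by Brownian motions near an axis is an idea of [11,12], and Sakhanenko's coupling was used for that purpose in [13]. The new steps are a coupling that accommodates exclusion and arbitrary site rates, and estimates that remain accurate in relative terms after averaging over the age of the chain.

Section II sets up the model, Section III states the results and Section IV discusses them. The proofs are in the Appendix.

## II. The TASEP model

The lattice has $N$ sites and each particle covers $\ell$ of them. We write $\sigma_j=1$ if the trailing edge of a particle is at $j$, and $\sigma_j=0$ otherwise, including for $j>N$. The rules are those of [4]:

- (a.) A particle enters at site 1 at rate $\alpha$ if $\sigma_1=\dots=\sigma_\ell=0$.
- (b.) A particle at $j$ advances at rate $w_j$ if $\sigma_{j+\ell}=0$. The jump from $N$ is the exit, with rate $w_N=\beta$.
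- (c.) The chain starts empty and is destroyed at rate $\Omega$.

### A. Master equation

Brackets denote the average over the dynamics and over the age distribution $\Omega e^{-\Omega t}$. The limit $\Omega\to0$ gives the ordinary steady state. Let $\rho_j=\langle\sigma_j\rangle$, let $\kappa_j=\langle\sigma_j\sigma_{j+\ell}\rangle$ be the collision marginal, and let $J_j$ be the flux from $j$ to $j+1$. The age-averaged master equation gives

$$J_0=\alpha\Big(1-\sum_{i\le\ell}\rho_i\Big),\qquad J_j=w_j(\rho_j-\kappa_j),\qquad \Omega\rho_j=J_{j-1}-J_j. \tag{1}$$

Put $\tau_i=1/w_i$, $\tau=\max_i\tau_i$ and

$$t_j=\sum_{i\le j}\tau_i,\qquad V_j=\sum_{i\le j}\tau_i^2,\qquad \Pi_j=\prod_{i\le j}\frac{w_i}{\Omega+w_i}.$$

Thus $t_j$ and $V_j$ are the mean and variance of the time a lone particle needs to pass site $j$. The first-order formulas of [4] for the density and the throughput ratio are

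$$\rho_j\approx\rho_j^{(1)}:=\alpha\tau_j\Pi_j,\qquad \mathrm{TR}:=J_N/J_0\approx\Pi_N. \tag{2}$$

We measure the departure from them by

$$R_j=\frac{J_j}{\alpha\Pi_j},\qquad S_j=\sum_{i\le j}\frac{\kappa_i}{\Pi_{i-1}}.$$

Equation (1) then gives the exact relations

$$\rho_j=\rho_j^{(1)}R_j+\kappa_j,\qquad \Omega S_j=\alpha(R_0-R_j). \tag{3}$$

We also use

$$\lambda=\alpha+\Omega,\qquad p=\Omega/\lambda,\qquad q=\alpha/\lambda,\qquad \theta=\tau\big(\ell+|\log\alpha\tau|\big).$$

| Dimensionless ratio | Meaning |
|---|---|
| $\delta=\alpha\theta$ | small parameter of the entry limited regime |
| $a=\alpha/\Omega$ | entry attempts per lifetime |
| $v_j=\Omega^2V_j$ | variance of the travel time, in squared lifetimes |
| $z_j=av_j=\alpha\Omega V_j$ | strength of the collision correction |

*Table I. The ratios that control the results.*

The letters $c,C$ denote positive absolute constants, which may change from line to line. Constants in $O(\cdot)$ are also absolute. None depends on $N$, $j$, $\ell$, $\alpha$, $\Omega$ or the rates.

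## III. Results

### A. Long chains at any entry rate

**Theorem 1.** *Let $\Omega>0$ and $Q_j=\prod_{i\le j}\big[1-\Omega^2/(2w_i+\Omega)^2\big]$. For every $\alpha>0$,*

$$p\le R_N\le\dots\le R_0\le1,\qquad R_j\le p+Q_j,$$

$$0\le\frac{\rho_j}{\rho_j^{(1)}}-p\le\Big(1+\frac{w_j}{\Omega}\Big)Q_{j-1}.$$

For bounded rates, $Q_j$ decays exponentially. Far downstream, the first-order density is therefore too large by exactly the factor $1+\alpha/\Omega$. This holds in every phase, because asymptotically only the first particle on each chain contributes there.

### B. Entry limited (low density) law

Let $B_0,B_1,\dots$ be independent standard Brownian motions, and define the Brownian last passage times

$$L_m(t)=\max_{0=s_m\le\dots\le s_0\le s_{-1}=t}\ \sum_{r=0}^m\big[B_r(s_{r-1})-B_r(s_r)\big].$$

Let $\gamma_k$ be the $k$-th point of an independent Poisson process of unit rate. Set

$$\Phi(a,v)=\frac{e^{-v/2}}{a}\sum_{k\ge0}\mathbb E\exp\Big(-\max_{0\le m\le k}\Big[L_m(v)+\frac{\gamma_{k+1-m}}{a}\Big]\Big). \tag{4}$$

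**Theorem 2 (main result).** *If $\delta\le c$, then for all $\Omega>0$ and $0\le j\le N$,*

$$\boxed{\,J_j=\alpha\,\Pi_j\,\Phi\big(\alpha/\Omega,\ \Omega^2V_j\big)\,\big[1+O(\delta)\big]\,} \tag{5}$$

The correction factor does not depend on $\ell$, and it depends on the disorder only through $V_j$. The error is relative, so (5) remains informative when the flux is exponentially small.

Apart from its logarithm, the error cannot be improved. Indeed $\Phi(a,0)=1$, while for equal rates, $N\ge\ell$ and $\Omega\to0$, Eq. (1) gives $1-J_0/\alpha\sim\ell\alpha\tau$ as $\alpha\to0$.

#### 1. Closed forms

**Proposition.** *One has $\frac1{1+a}\le\Phi\le1$. For $v\ge1$, $\Phi=\frac1{1+a}[1+O(e^{-cv})]$. If $\epsilon:=1/a+v\le c$, then*

$$\Phi(a,v)=\frac{1-e^{-2z}}{2z}\Big[1+O\big(\sqrt{\epsilon\log(1/\epsilon)}\big)\Big],\qquad z=av. \tag{6}$$

#### 2. Reduced throughput

By (5), $\mathrm{TR}=\Pi_N\Phi(a,v_N)[1+O(\delta)]$. Suppose that many particles enter per lifetime and that the spread of the travel time is small compared with the lifetime. Then (6) applies, and

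$$\mathrm{TR}\simeq\frac{1-e^{-2z_N}}{2z_N}\prod_{i=1}^N\frac{w_i}{\Omega+w_i},\qquad z_N=\alpha\Omega\sum_{i=1}^N\frac1{w_i^2}. \tag{7}$$

In this regime, the throughput formula (2) is asymptotically correct if and only if $z_N\to0$. For large $z_N$ it is too large by the factor $2z_N$.

### C. Collisions

The next result resolves the effect of collisions even when that effect is smaller than $\delta$.

**Theorem 3.** *Let $\Omega\ge0$ and $\lambda\theta\le c$. For $1\le j\le N$,*

$$S_j\le C\alpha^2(V_j+\theta^2),\qquad \kappa_j\le C\alpha^2\tau\,\Pi_j\big(\theta+\sqrt{V_j}+\lambda V_j\big). \tag{8}$$

*If in addition $\Omega\le\alpha$ and $V_j\ge\theta^2$, then*

$$S_j=\alpha^2V_j\,[1+O(\eta_j)],\qquad \eta_j=\delta+\frac{\theta}{\sqrt{V_j}}+\frac\Omega\alpha+z_j. \tag{9}$$

By (3), it follows that $\mathrm{TR}=\Pi_N\{1-z_N[1+O(\eta_N)]\}$.

On a stable chain, (9) says that the mean number of colliding pairs is asymptotically $\alpha^2\sum_i\tau_i^2$, however long the chain is. The mean transit time $\sum_i\rho_i/J_0$ is then $t_N+\alpha V_N[1+O(\eta_N)]$.

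The mean-field closure [1,4] reduces at low density to $\kappa_i\approx\rho_i\rho_{i+\ell}$, which gives $\alpha^2\sum_i\tau_i\tau_{i+\ell}$ instead. For independent, identically distributed bounded $\tau_i$, it underestimates collisions by the factor $\overline{\tau_i^2}/\overline{\tau_i}^{\,2}$, where the bar is the disorder average. This discrepancy persists as $\alpha\to0$. The coefficient $\sum_i\tau_i^2$ is that of the zero-range process, which Krug used as a one-sided bound on the disordered TASEP [14].

### D. Approximation error of the density

**Corollary.** *If $\delta\le c$, then for all $\Omega\ge0$,*

$$\sum_{j=1}^N\big|\rho_j-\rho_j^{(1)}\big|\le C\delta\Big(\delta+\sum_{j=1}^N\rho_j^{(1)}\Big). \tag{10}$$

*If $\lambda\theta\le c$, then at each site*

$$\Big|\frac{\rho_j}{\rho_j^{(1)}}-1\Big|\le C\,\frac{\tau}{\tau_j}\Big(\delta+\alpha\sqrt{V_j}+\alpha^2V_j+z_j\Big). \tag{11}$$

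Some dependence on $\tau/\tau_j$ is unavoidable in (11). For $N=2$, $\ell=1$, $\Omega=0$ and $w_1\to\infty$, the density $\rho_1^{(1)}$ tends to zero but $\rho_1$ does not.

## IV. Discussion and conclusions

We have replaced the first-order flux of the decaying, disordered TASEP by a law that holds uniformly over lengths, rate sequences and lifetimes. The Corollary turns the numerical agreement reported in [4] into a theorem, and Theorems 1 and 2 show where that agreement ends.

Since $z_j\le\alpha\tau\,\Omega t_j$, corrections of order one appear only many decay lengths from the entrance. On shorter chains the useful refinement is Theorem 3. It implies that kinetic rates inferred from collision data through a mean-field closure carry a bias that does not disappear at low density.

Several limitations remain. We have not evaluated the absolute constants, and we have no closed form for $\Phi$ outside the limits in the Proposition. The single-site bound (11) is informative only for $\alpha^2V_j\ll1$, whereas (5), (9) and (10) have no such restriction.

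## V. Appendix

We take $\Omega>0$. The statements for $\Omega=0$ follow by letting $\Omega\to0$ at fixed $N$.

### A. Passage times and proof of Theorem 1

Let $T(k,i)$ be the time at which the $k$-th particle leaves site $i$, site 0 being the reservoir. By the memoryless property,

$$T(k,i)=\max\{T(k,i-1),\,T(k-1,i+\ell)\}+E_{k,i},$$

with $T(0,\cdot)=T(\cdot,-1)=0$. The weights $E_{k,i}$ are independent exponentials of mean $\tau_i$. Here $\tau_0=1/\alpha$, and we put $\tau_i=0$ for $i>N$, which reproduces the unhindered exit. Averaging over the age gives

$$J_j=\Omega\sum_{k\ge1}\mathbb E\,e^{-\Omega T(k,j)}. \tag{12}$$

The first particle moves freely, so its term is $\Omega q\Pi_j=\alpha p\Pi_j$. Hence $R_j\ge p$. Monotonicity in $j$ follows from (3), and $R_0\le1$ from (1).

For $k\ge2$, put $F_k=\sum_{i=1}^jE_{k,i}$. Then

$$T(k,j)\ge\sum_{r<k}E_{r,0}+\max(F_{k-1},F_k)\ge\sum_{r<k}E_{r,0}+\tfrac12(F_{k-1}+F_k).$$

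Therefore

$$\sum_{k\ge2}\mathbb E\,e^{-\Omega T(k,j)}\le\sum_{k\ge2}q^{k-1}\prod_{i\le j}(1+\Omega\tau_i/2)^{-2}=a\,\Pi_jQ_j,$$

which gives $R_j\le p+Q_j$.

Particle $k$ contributes $\mathbb E[e^{-\Omega T(k,j-1)}-e^{-\Omega T(k,j)}]$ to $\rho_j$. For $k=1$ this is $p\rho_j^{(1)}$. The other particles together contribute at most $a\Pi_{j-1}Q_{j-1}=\rho_j^{(1)}(1+w_j/\Omega)Q_{j-1}$. ∎

### B. A tagged particle

Fix $j$ and write $V=V_j$, $v=v_j$. Tag particle number $k+1$. Relabel it $0$, and relabel its predecessors $1,\dots,k$, starting with the nearest. The weights of particle $r$ form *row* $r$. They are the entry weight $A_r$ in column 0 and the *bulk* weights $E_{r,i}$, $i\ge1$.

The recursion for $T$ expresses each passage time as a maximal weight of paths with steps

$$(r,i)\to(r,i+1),\qquad (r,i+\ell)\to(r-1,i).$$

Let $G_m$ be the maximal bulk weight of a path from $(m,0)$ to $(0,j)$. Let $H_m$ be the same quantity with endpoint $(0,0)$. With $e_m$ the entry time of particle $m$, put

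$$X_m=G_m-G_0,\qquad \Gamma_m=A_0+\dots+A_{m-1},\qquad Z_m=e_0-e_m-\Gamma_m.$$

The variable $Z_m$ is the time during which the entrance is blocked between $e_m$ and $e_0$. Thus $0\le Z_m\le Z_k\le H_k$.

Cut an optimal path at its last visit to column 0. This shows that the tagged particle leaves site $j$ at time

$$\max_{m\le k}(e_m+G_m)=\sum_{r=0}^kA_r+G_0+Z_k+D,\qquad D=\max_{0\le m\le k}(X_m-\Gamma_m-Z_m).$$

Here $D$ is the total time for which it is blocked at sites $1,\dots,j$.

In (12), absorb the factor $\exp(-\Omega\sum_rA_r-\Omega G_0)$, whose mean is $q^{k+1}\Pi_j$, into the probability law. From now on:

- the $A_r$ have rate $\lambda$;
- the tagged weights $E_{0,i}$, $i\le j$, have rates $w_i+\Omega$;
- the number of predecessors is an independent variable $K$, with $\mathbb P(K=k)=pq^k$.

Since $\Omega q=\alpha p$, we obtain

$$R_j=\mathbb E\,e^{-\Omega(Z_K+D)},\qquad R_0=\mathbb E\,e^{-\Omega Z_K}. \tag{13}$$

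Let $\tilde L_m$ be $L_m(V)$ computed with $B_0(s)-\Omega s$ in place of $B_0(s)$, and put $Y_m=\tilde L_m-\tilde L_0$. The sequence $Y_m$ is nonnegative and nondecreasing. Applying Brownian scaling, the same change of measure and the Cameron–Martin formula to (4) gives

$$\Phi(a,v)=\mathbb E\,e^{-\Omega D^B},\qquad D^B=\max_{0\le m\le K}(Y_m-\Gamma_m). \tag{14}$$

In particular, $p\le\Phi\le1$.

We use three published facts.

**(F1)** $L_m(1)$ has the law of the largest eigenvalue of an $(m+1)\times(m+1)$ GUE matrix [15]. Its edge asymptotics [16] and Gaussian concentration give, for real $x$,

$$\mathbb EL_m(1)=2\sqrt m+O(1),\qquad \mathbb E\,e^{x(L_m(1)-\mathbb EL_m(1))}\le e^{x^2/2}.$$

The mean is nondecreasing in $m$, zero for $m=0$ and positive for $m=1$. It therefore lies between $c\sqrt m$ and $C\sqrt m$.

**(F2)** Sakhanenko's theorem [17]. Let $\zeta_i$ be independent and centred, with $x\,\mathbb E|\zeta_i|^3e^{x|\zeta_i|}\le\mathbb E\zeta_i^2$ for some $x>0$. They can be coupled to independent centred Gaussians $g_i$ of the same variances so that

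$$\mathbb E\exp\Big(cx\max_k\Big|\sum_{i\le k}(\zeta_i-g_i)\Big|\Big)\le1+x\Big(\sum_i\mathbb E\zeta_i^2\Big)^{1/2}.$$

**(F3)** The Brownian Burke property ([18]; see [19, Sec. 3.2]). The process $t\mapsto\sup_{m\ge0}(L_m(t)-\Gamma_m)$ is a standard Brownian motion with drift $\lambda$.

### C. Brownian approximation

Assume $\lambda\theta\le c$. For $X\ge0$ and $y\ge1$, write $X\preceq y$ if $\mathbb E\,e^{cX/\theta}\le e^{Cy}$. By Hölder's and Jensen's inequalities, such bounds can be added, and they imply

$$\|X\|_8\le C\theta y,\qquad \|e^{\Omega X}-1\|_2\le C\Omega\theta y\,e^{C\Omega\theta y}. \tag{15}$$

If $X^{(m)}\preceq m+y$ uniformly in $m$, then summing exponential moments gives

$$\max_{m\le k}X^{(m)}\preceq k+y,\qquad \sup_m\big(X^{(m)}-C_1m\theta\big)^+\preceq y \tag{16}$$

for a large absolute constant $C_1$.

**Lemma.** *For each integer $n\ge1$, the bulk weights and the Brownian motions can be coupled, independently of the $A_r$ and $K$, so that for all $m\ge0$*

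$$|G_m-t_j-\tilde L_m|\preceq(m+n)\big(1+\alpha\sqrt{V/n}\big)+v. \tag{17}$$

*In particular, the case $j=0$, $n=1$ gives $H_m\preceq m+1$.*

*Proof.* In Steps 1–4, row 0 keeps its original rates and we compare with $L_m(V)$.

*Step 1: blocks.* Let $h=V/n+\ell\tau^2$. Assign site $i$ the time interval $(V_{i-1},V_i]$ and the block number $\lfloor V_i/h\rfloor$. Each block spans a time of at most $2h$.

In each row and block, apply (F2) independently to the variables $E_{r,i}-\tau_i$, with $x=c/\tau$. Join the Gaussian sums by Brownian bridges to construct $B_r$. For a site interval $I$, let $B_r(I)$ be the corresponding increment.

We obtain independent variables $\xi\ge0$, one for each row and block, with $\mathbb E\,e^{c\xi/\tau}\le Ch/\tau^2$, such that within that block

$$\Big|\sum_{i\in I}(E_{r,i}-\tau_i)-B_r(I)\Big|\le\xi,\qquad |B_r(s)-B_r(s')|\le\xi+\frac{|s-s'|}{\tau}. \tag{18}$$

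For the second bound, cover the block by at most $2h/\tau^2+1$ time intervals of length $\tau^2$. Then use a union bound and the fact that $\sup_{s\ge0}(B(s)-s/\tau)$ is exponential with mean $\tau/2$.

*Step 2: traces.* The *trace* of a path is the sequence of distinct (row, block) pairs that it visits. Since $h\ge\ell\tau^2$, a forward step raises the block number by at most 1, and a change of row lowers it by at most 1. A path from $(m,0)$ to $(0,j)$ ends in a block numbered at most $n$. Its trace therefore has at most $n+2m$ steps, each of one of three types.

Let $\Xi_m$ be the largest sum of the $\xi$ along such a trace. A union bound gives

$$\mathbb E\,e^{c\Xi_m/\tau}\le(Ch/\tau^2)^{n+2m+1}.$$

Moreover,

$$\log\frac h{\tau^2}\le\log\ell+2\log\Big(1+\frac{\sqrt{V/n}}{\tau}\Big)\le\frac{2\theta}{\tau}+2\alpha\sqrt{V/n}.$$

Jensen's inequality with exponent $\tau/\theta\le1$ yields $\Xi_m\preceq(m+n)(1+\alpha\sqrt{V/n})$.

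*Step 3: upper bound.* Suppose a path occupies the columns $[a_r,b_r]$ in row $r$. Then $a_m=0$, $b_0=j$ and $b_r=a_{r-1}+\ell$, so the path has $j+m\ell+m+1$ cells.

Put $d_{-1}=j$ and $d_r=\min(a_0,\dots,a_r)$. The cells $(r,i)$ with $d_r<i\le d_{r-1}$ lie on the path and cover each column $1,\dots,j$ exactly once. By (18), their weight is at most $t_j+L_m(V)+\Xi_m$.

The remaining $m\ell+m+1$ cells form at most two intervals in each row. By (18), an interval $I$ inside one block weighs at most $2|I|\tau+2\xi$. Hence

$$G_m\le t_j+L_m(V)+5\Xi_m+2\tau(m\ell+m+1).$$

*Step 4: lower bound.* Round each optimal time $s_r$ in $L_m(V)$ up to the nearest value $V_{d_r}$. The cells with $d_r<i\le d_{r-1}$ lie on the admissible path that occupies $[d_r,d_{r-1}+\ell]$ in each row $r\ge1$ and $[d_0,j]$ in row 0. By (18), rounding one end of a row costs at most $\xi+\tau$. Hence

$$G_m\ge t_j+L_m(V)-3\Xi_m-2\tau(m+1).$$

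*Step 5: the tagged row.* Replace $E_{0,i}$ by $E_{0,i}/(1+\Omega\tau_i)$ for $i\le j$. The mean change of the sum up to site $i$ differs from $-\Omega V_i$ by at most $\tau v$. The centred changes are centred exponentials with scales at most $\Omega\tau_i^2\le\tau$, and their squared scales sum to at most $\tau^2v$.

By Doob's inequality, these partial sums follow $-\Omega V_i$ with a maximal error $\preceq1+v$. Steps 3 and 4 therefore hold with $\tilde L_m$ and this additional error. The cells outside the covering set only become lighter, and the drift adds at most $\Omega\tau^2\le\tau$ to the rounding cost. ∎

### D. Proof of Theorem 2

Let $c_0$ be a small absolute constant and assume $\delta\le c_0/2$. If $\lambda\theta>c_0$, then $a\le2\delta/c_0$. Both $R_j$ and $\Phi$ lie in $[p,1]$, so $|R_j/\Phi-1|\le a\le C\delta$. We may therefore assume $\lambda\theta\le c_0$.

Write $\mathbb E_k$ for the expectation given $K=k$. The terms $k=0$ in (13) and (14) coincide. For $k\ge1$, use the Lemma with $n=k$; different $k$ may use different couplings. By (16),

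$$\Delta:=|Z_k+D-D^B|\le H_k+\max_{m\le k}|X_m-Y_m|\preceq k+\alpha\sqrt{kV}+v.$$

Multiplied by $\Omega\theta$, the last expression is at most $\lambda\theta y_k$, where

$$y_k=pk+\sqrt{kv}+v.$$

Cauchy–Schwarz and (15) give

$$\big|\mathbb E_ke^{-\Omega(Z_k+D)}-\mathbb E_ke^{-\Omega D^B}\big|\le C\lambda\theta y_k\,e^{C\lambda\theta y_k}\big(\mathbb E_ke^{-2\Omega D^B}\big)^{1/2}. \tag{19}$$

We next bound the last factor. By Cameron–Martin,

$$\mathbb E\,e^{-\Omega Y_k}=e^{-v/2}\,\mathbb E\,e^{-L_k(v)}\le\min\big(e^{-c\sqrt{kv}},\,e^{-v/4}\big).$$

The first bound follows from (F1), and the second from $L_k(v)\ge(B_0(v)+B_1(v))/2$.

Since $D^B\ge(Y_k-\Gamma_k)^+$, we have $2D^B\ge(Y_k-\Gamma_k)/2$. Also $\mathbb E\,e^{\Omega\Gamma_k/2}=(1-p/2)^{-k}$ and $1-p/2\ge\max(\frac12,\sqrt q)$. Hence

$$q^k\big(\mathbb E_ke^{-2\Omega D^B}\big)^{1/2}\le\sqrt2\,q\,q^{3(k-1)/4}e^{-c(\sqrt{kv}+v)}\le Cq\,e^{-cy_k}. \tag{20}$$

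Multiply (19) by $pq^k$ and sum over $k$. Since $c_0$ is small and $q\lambda\theta=\delta$,

$$|R_j-\Phi|\le C\delta p\sum_{k\ge1}e^{-cy_k}\le C\delta\,p\,k_*,\qquad k_*=\min(1/p,\,1/v).$$

It remains to show that $\Phi\ge cpk_*$. If $k_*<1$, this follows from $\Phi\ge p$. Otherwise, for $0\le k\le k_*-1$ we have $q^k\ge1/e$ and

$$\Omega\,\mathbb E_kD^B\le\Omega\,\mathbb EY_k\le C\sqrt{kv}+v\le C.$$

By Jensen's inequality, each of these $\lfloor k_*\rfloor$ terms of (14) is at least $cp$. ∎

### E. Proof of the Proposition

The bounds $p\le\Phi\le1$ were noted after (14). For $v\ge1$, summing (20) gives $\Phi-p\le Cpe^{-cv}$. The derivation of (20) does not use the smallness of $\lambda\theta$.

To prove (6), let $W_k$ be the maximum in (4). Its deterministic counterpart is

$$g(x)=\max_{0\le m\le x}\Big[2\sqrt{mv}+\frac{x-m}{a}\Big]=\begin{cases}2\sqrt{xv},&x\le a^2v,\\ x/a+av,&x\ge a^2v.\end{cases}$$

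Direct integration gives

$$\int_0^\infty e^{-g(x)}dx=\frac{1-(1+2z)e^{-2z}}{2v}+ae^{-2z}=a\,\frac{1-e^{-2z}}{2z}\ge\frac c\epsilon. \tag{21}$$

Since $g$ is increasing, $\sum_ke^{-g(k)}$ differs from this integral by at most 1.

Next,

$$|W_k-g(k)|\le\max_{m\le k}|L_m(v)-2\sqrt{mv}|+\frac1a\max_{m\le k+1}|\gamma_m-m|+\frac2a+2\sqrt v.$$

Apply (F1) and a union bound to the first maximum, and Doob's inequality to the second. This gives

$$\mathbb E\big(e^{|W_k-g(k)|}-1\big)\le Cx_k\,e^{C(x_k+k/a^2)},\qquad x_k=\sqrt{v\log(k+2)}+\frac{\sqrt{k+1}}a.$$

From $g(k)\ge\max(k/a,2\sqrt{kv})$ we get $\sqrt{\epsilon k}\le2+2g(k)$ and $k/a^2\le\epsilon g(k)$. Also $\log(k+2)\le\log(1/\epsilon)+\epsilon(k+2)$. With $\epsilon'=\sqrt{\epsilon\log(1/\epsilon)}$, it follows that $x_k\le C\epsilon'(1+g(k))$. For small $\epsilon$, therefore,

$$\sum_k\mathbb E\big|e^{-W_k}-e^{-g(k)}\big|\le C\epsilon'\sum_ke^{-g(k)/2}\le C\epsilon'/\epsilon.$$

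Comparing with (21) and using $e^{-v/2}=1+O(\epsilon)$ proves (6). ∎

### F. Proof of Theorem 3

By (3) and (13),

$$S_j=\alpha\,\mathbb E\Big[e^{-\Omega Z_K}\,\frac{1-e^{-\Omega D}}{\Omega}\Big]. \tag{22}$$

Put

$$Y_m^0=L_m(V)-L_0(V),\qquad D^0=\sup_{m\ge0}(Y_m^0-\Gamma_m).$$

Then $0\le Y_m-Y_m^0\le\Omega V$, and (F3) gives $\mathbb ED^0=\lambda V$.

*Step 1: a common envelope.* Use the Lemma with $n=\lfloor\lambda^2V\rfloor+1$. Since $v\le n$ and $\alpha^2V\le n$, it gives $|X_m-Y_m|\preceq m+n$.

To bound $Z_m$, take an optimal path for $e_0$. Let $m'\ge m$ be the smallest such index at which this path visits column 0. Then $e_0\le e_{m'}+H_{m'}+\Gamma_m$ and $e_m\ge e_{m'}+\Gamma_{m'}-\Gamma_m$. Hence

$$Z_m\le\bar Z_m:=\sup_{m'\ge m}\big(H_{m'}-\Gamma_{m'}+\Gamma_m\big).$$

For small $\lambda\theta$,

$$\mathbb E\,e^{c\bar Z_m/\theta}\le\sum_{m'\ge m}e^{C(m'+1)}(\lambda\theta/c)^{m'-m}\le2e^{C(m+1)}.$$

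By (16), there is a variable $\Lambda\preceq n$, independent of $A_0$ and $K$, such that

$$|X_m-Z_m-Y_m^0|\le\Theta_m:=\Lambda+C_1m\theta+\Omega V\qquad(1\le m\le K).$$

Let $M$ be the largest $m\ge1$ with $\Gamma_m-A_0\le Y_m^0+\Theta_m$; the index $m=1$ always qualifies. Put $U=Y_M^0+\Theta_M$. Both $M$ and $U$ are independent of $A_0$ and $K$.

Indices $m>M$ give negative terms in both $D$ and $D^0$. Writing $\chi$ for the indicator of $\{A_0\le U\}$, we conclude that

$$D\le\chi U\mathbf 1_{K\ge1},\qquad |D-D^0|\le\chi\big(\Theta_M+U\mathbf 1_{K<M}\big). \tag{23}$$

*Step 2: moments.* Let $m\ge C_2n$, with $C_2$ large. Outside an event of probability $Ce^{-cm}$, we have $\Gamma_m-A_0\ge m/(4\lambda)$, while each of $Y_m^0$, $\Lambda$, $C_1m\theta$ and $\Omega V$ is at most $m/(20\lambda)$. This uses (F1), $\lambda^2V\le n$ and the smallness of $\lambda\theta$. Thus $\mathbb P(M=m)\le Ce^{-cm}$ for $m\ge C_2n$.

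Split expectations at $M=C_2n$ and apply Cauchy–Schwarz to the tail. With $u=\sqrt{n(V+\theta^2)}$, this gives

$$\|M\|_4\le Cn,\qquad \|\Theta_M\|_4\le C(n\theta+\Omega V),\qquad \|U\|_4\le Cu.$$

Integrating over $A_0$ replaces $\chi$ by at most $\min(1,\lambda U)$. The $L^4$ norm of this variable is at most $C\mu$, where $\mu=\min(1,\lambda u)$. Considering $n=1$ and $n\ge2$ separately gives

$$\mu u\le C\lambda(V+\theta^2),\qquad \mu n\le C\lambda\big(\theta+\sqrt V+\lambda V\big). \tag{24}$$

*Step 3: the bounds (8).* By (22)–(24) and $q\lambda=\alpha$,

$$S_j\le\alpha\,\mathbb ED\le C\alpha q\mu u\le C\alpha^2(V+\theta^2).$$

Let $b$ be the time for which the tagged particle is blocked at site $j$ alone. Subtracting (22) at $j-1$ from (22) at $j$ gives $\kappa_j/\Pi_{j-1}\le\alpha\,\mathbb Eb$.

If $b>0$, then $D>0$, so $\chi=1$ and $K\ge1$, and some optimal path visits $(m,0)$ with $m\le M$. This path ends with a maximal staircase

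$$(r,j+r\ell),\ \dots,\ (1,j+\ell),\ (0,j),\qquad r\le m,$$

which it enters from the left. Shifting the staircase one column to the left produces a path to $(0,j-1)$. Hence

$$b\le\chi\,\mathbf 1_{K\ge1}\sum_{r=1}^ME_{r,j+r\ell}.$$

By the tail bound on $M$, the last sum has $L^2$ norm at most $Cn\tau$. So $\mathbb Eb\le Cq\mu n\tau$. Equation (24) and $\Pi_{j-1}\le2\Pi_j$ now give the second bound in (8).

*Step 4: the asymptotics (9).* The integrand in (22) lies between $D-\Omega D(D+H_K)$ and $D$. Also $\mathbb P(K<M\mid M)\le pM$ and $\Omega\|H_K\|_4\le C\Omega\theta/p=C\lambda\theta$. By (23) and Hölder's inequality,

$$\Big|\frac{S_j}{\alpha}-\lambda V\Big|\le C\mu u\Big(\frac{n\theta+\Omega V}{u}+pn+\Omega u+\lambda\theta\Big).$$

If $V\ge\theta^2$, then $\mu u\le C\lambda V$, and

$$\frac{n\theta}{u}\le\frac\theta{\sqrt V}+\lambda\theta,\qquad \frac{\Omega V}{u}\le p,\qquad pn+\Omega u\le C(p+\lambda\Omega V).$$

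For $\Omega\le\alpha$ we have $\lambda=\alpha(1+\Omega/\alpha)\le2\alpha$, and (9) follows. ∎

### G. Proof of the Corollary

By (3),

$$|\rho_j-\rho_j^{(1)}|\le\rho_j^{(1)}(1-R_j)+\kappa_j.$$

If $\lambda\theta>c_0$, then $a\le C\delta$. Theorem 1 gives $1-R_j\le a$ and $\sum_j\kappa_j\le S_N\le a^2$, which proves (10) in this case.

Otherwise, Theorem 2 at $j=0$ and (3) give $1-R_j\le C\delta+\Omega S_j/\alpha$. Combining this with (8) proves (11).

For (10), summation by parts gives

$$\sum_j\kappa_j=\sum_j(\Pi_{j-1}-\Pi_j)S_j+\Pi_NS_N.$$

Since $\Omega\rho_j^{(1)}/\alpha=\Pi_{j-1}-\Pi_j$, the left side of (10) is at most $C\delta\sum_j\rho_j^{(1)}+2\sum_j\kappa_j$. Inserting (8) into the same identity yields

$$\sum_j\kappa_j\le C\alpha^2\Big(\theta^2+\sum_j\Pi_{j-1}\tau_j^2\Big)\le C\delta^2+C\alpha\tau\sum_j\rho_j^{(1)}.$$

Since $\alpha\tau\le\delta$, this proves (10). ∎
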